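\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tM}{\widetilde{\mathbf{M}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\uu}{{\boldsymbol u}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bj}{{\boldsymbol j}}
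\newcommand{\Fr}{\mathsf{U}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\E}{\hat{E}_p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A converse theorem for Frobenius intertwiners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a general class of $q$-difference equations with parameters, modeled on the quantum difference equations of enumerative geometry. We show that if an irreducible equation of this class has Frobenius intertwiners $(q,z)\to(q^p,z^p)$ at a single prime $p$, then it has rational shift operators in all of its parameters. We also show that the shift operators exist if and only if the curvature at the roots of unity of order prime to a fixed integer is isospectral to the Frobenius twist of the equation. This gives the $q$-difference version of the isospectrality theorem of Etingof and Varchenko, together with its converse. As a further application, we prove that Ap\'ery's differential equation has no rational $q$-deformation of rank two with a Frobenius structure.
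\end{abstract}

\maketitle

{\small
\noindent{\it Key words\/}: Frobenius structures, $q$-difference equations, $p$-curvature, shift operators, periodic pencils

\smallskip
\noindent{\it 2020 Mathematics Subject Classification\/}: 39A13 (12H10, 12H25, 14N35, 33D80)
\par}

\section{Introduction}

\subsection{Shift operators and Frobenius intertwiners}
In \cite{Sm} Smirnov constructed a Frobenius intertwiner for the quantum difference equation of $T^{*}\mathbb{P}^{n-1}$. It is a $p$-adic gauge transformation relating the equation in the variables $(q,z)$ to the same equation in $(q^p,z^p)$, and it deforms Dwork's Frobenius structure on the hypergeometric equation. The construction rests on the {\it shift operators}, the rational gauge transformations which multiply the equivariant parameters by $q$ \cite{Ok}.

A related phenomenon occurs at the roots of unity. Etingof and Varchenko \cite{EV} proved that if a pencil of flat connections has shift operators, then its $p$-curvature is isospectral to a Frobenius twist of the connection form. In Section 6 of \cite{EV} they proved a similar statement for a $q$-difference equation of rank two, and expressed the expectation that it holds for the $q$-analogs of their periodic pencils in general. For Nakajima varieties this isospectrality was obtained by Koroteev and Smirnov \cite{KS} from integral representations. We refer to \cite{BL} for an enumerative approach, and to \cite{TV} for eigenvectors of equations which have an integral representation.

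In all these works the arithmetic property is derived from an additional structure which is known in advance. In this paper we go in the opposite direction. We start with a matrix of rational functions, and we show that Frobenius intertwiners at one prime force the shift operators to exist. We also show that the shift operators alone imply the isospectrality.

\subsection{$q$-pencils}
Let $\uu=(u_1,\dots,u_r)$. We consider equations
\begin{equation}\label{qde}
\Psi(qz)=\M(q,\uu,z)\,\Psi(z),\qquad \M\in\GL_n(\Q(q,\uu,z)).
\end{equation}

\begin{defn}\label{pencil}
We call $\M$ a $q$-pencil if the following holds.
\begin{enumerate}
\item[(P1)] There is a product of binomials
\[
w=\prod_{\alpha=1}^{g}\big(1-q^{i_\alpha}\uu^{\bj_\alpha}z^{e}\big),\qquad g,e\geq1,\ \ i_\alpha\in\Z,\ \ \bj_\alpha\in\Z^r,
\]
such that the entries of $w\M$ and $w\M^{-1}$ lie in $\Q[q^{\pm1},\uu^{\pm1}][z]$ and have degree at most $d=ge$ in $z$.
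\item[(P2)] At $u_1=\dots=u_r=1$ the matrix $\M$ equals a unipotent matrix $\bL_0$ independent of $q$ and $z$.
\item[(P3)] The eigenvalues of $\M(q,\uu,0)$ are monomials $\uu^{\bj}$.
\end{enumerate}
\end{defn}

The common exponent $e$ is no restriction, since $1-X$ divides $1-X^l$. The equation studied in \cite{Sm},
\begin{equation}\label{hyper}
\prod_{i=1}^n(1-\sigma/u_i)F=z\prod_{i=1}^n(1-\hbar\sigma/u_i)F,\qquad \sigma F(z)=F(qz),
\end{equation}
written in the companion form, is a $q$-pencil with parameters $(\hbar,u_1,\dots,u_n)$ and $w=(1-z)(1-\hbar^nz)$. For a flat system in several variables $z_1,\dots,z_l$ one takes $z=z_1$ and includes the other variables among the parameters.

Two matrices $\M$, $\M'$ are {\it gauge equivalent} if $\M'(z)A(z)=A(qz)\M(z)$ for some $A\in\GL_n(\Q(q,\uu,z))$. Following \cite{EV}, we call $\M$ {\it periodic} if there is $m\geq1$ such that $\M(q,u_1,\dots,q^mu_i,\dots,u_r,z)$ is gauge equivalent to $\M$ for every $i$. The corresponding matrices $A$ are the shift operators. We call $\M$ {\it irreducible} if no gauge transformation over $\overline{\Q(q,\uu)}(z)$ makes it block triangular.

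Let $\Omega$ be the completion of $\overline{\Q}_p$ and let $\E$ be the completion of $\Omega(z)$ in the Gauss norm. A pair $(q,\ba)\in\Omega\times\Z_p^r$ with $|q-1|_p<1$ is {\it generic} if $q,q^{a_1},\dots,q^{a_r}$ are algebraically independent over $\Q$.

\begin{defn}\label{frobdef}
A $q$-pencil has Frobenius intertwiners at $p$ if for every generic pair $(q,\ba)$ there is $\Fr\in\GL_n(\E)$ such that
\[
\M(q,q^{p\ba},z)\,\Fr(z)=\Fr(qz)\,\M(q^p,q^{p\ba},z^p).
\]
\end{defn}

This is the property of \eqref{hyper} given by Theorem 5.2 of \cite{Sm}. We assume no regularity of $\Fr$ in $q$ or $\ba$.

\subsection{The main theorem}
For a root of unity $\zeta$ of order $N$, the {\it curvature} of \eqref{qde} is
\[
\bC_\zeta(\uu,z)=\M(\zeta,\uu,\zeta^{N-1}z)\cdots\M(\zeta,\uu,\zeta z)\,\M(\zeta,\uu,z).
\]

\begin{thm}\label{main}
For an irreducible $q$-pencil $\M$ the following are equivalent.
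\begin{enumerate}
\item[(a)] $\M$ is periodic.
\item[(b)] There is $D\geq1$ such that for every root of unity $\zeta$ of order $N$ prime to $D$
\[
\det\big(Y-\bC_\zeta(\uu,z)\big)=\det\big(Y-\M(1,\uu^N,z^N)\big).
\]
\item[(c)] There are infinitely many roots of unity $\zeta$ such that $\bC_\zeta(\zeta^{\bb},z)$ is unipotent for all $\bb\in\Z^r$.
\end{enumerate}
If $\M$ has Frobenius intertwiners at one prime, then it satisfies these conditions.
\end{thm}

Irreducibility is used only for (b)$\,\Rightarrow\,$(a). Thus every periodic $q$-pencil satisfies (b). For $q$-pencils, and away from finitely many primes, this is the statement expected in \cite{EV}.

The implication (b)$\,\Rightarrow\,$(a) produces rational gauge transformations out of information on the curvatures, as does the $q$-analog of the Grothendieck--Katz conjecture proved by Di Vizio and Hardouin \cite{DV,DH}. Their theorem starts from curvatures which are equal to the identity. Here only the eigenvalues are known, and in (c) they are known on an arbitrarily sparse set of roots of unity.

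\subsection{Consequences}
We call $\chi(\uu,z,Y)=\det(Y-\M(1,\uu,z))$ the {\it spectral polynomial} of $\M$. For a Nakajima variety its roots are described by the Bethe equations. The proof of Theorem \ref{main} shows that such classical data has only finitely many periodic quantizations.

\begin{thm}\label{finite}
Up to gauge equivalence, there are finitely many irreducible periodic $q$-pencils with a given denominator $w$ and a given spectral polynomial $\chi$.
\end{thm}

Next, suppose that $\bL=\M(q,\uu,0)$ is diagonal with distinct entries. Let $\Psi(q,\uu,z)=1+O(z)$ be the power series solving $\Psi(qz)\bL=\M\Psi(z)$. The $p$-adic intertwiners at one prime then produce the complex intertwiners of \cite{KS} at almost all primes.

\begin{cor}\label{KScor}
If such a $q$-pencil has Frobenius intertwiners at one prime, or is periodic, then for every $N$ prime to $D$ the coefficients of
\[
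\Psi(q,\uu,z)\,\Psi(q^{N^2},\uu^N,z^N)^{-1}
\]
have no poles at the primitive $N$-th roots of unity.
\end{cor}

Finally, the equation \eqref{hyper} has constant coefficients at $\hbar=1$. In such a situation one shift operator implies the others.

\begin{cor}\label{onecor}
Let $\M$ be an irreducible $q$-pencil whose restriction to $u_1=1$ does not depend on $z$. If $\M$ has a shift operator in $u_1$, then it is periodic.
\end{cor}

\subsection{Equations without parameters}
Scholze \cite{Sch} raised the question of comparing the canonical $q$-deformation of the Picard--Fuchs equation of the Legendre family with a $q$-hypergeometric equation, see also \cite{Sh}. The $q$-deformations of Picard--Fuchs equations found in \cite{GW} have rational coefficients, but their order is often larger than that of the original equation. One may ask whether a rational $q$-deformation of the same order with a Frobenius structure always exists. In Section \ref{aperysec} we show that it does not. A Frobenius structure forces the monodromy of the differential equation along every circle $|z|=\rho$ to be quasi-unipotent (Theorem \ref{circle}), and this fails for Ap\'ery's family of elliptic curves.

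\subsection{Outline of the proof}
In Section \ref{frobsec} we derive (c) from the Frobenius intertwiners. In Section \ref{isosec} we prove (c)$\,\Rightarrow\,$(b). We show that the characteristic polynomials of {\it all} curvatures are bounded over $\C$ and satisfy congruences modulo primes. For large primes the congruences must then be equalities.

For (b)$\,\Rightarrow\,$(a) we have to compare the equations $\M(q,q^{\bb}\uu,z)$, $\bb\in\Z^r$. They have unbounded degree in $q$, so they do not lie in one algebraic family. In Section \ref{dualsec} we replace them by their modular duals, which do lie in one family, and we use Carlson's theorem to show that this family can be taken isospectral. In Section \ref{famsec} we show that the members of an isospectral family satisfy linear relations. In Section \ref{proofsec} these relations are turned into shift operators. The passage to the dual equation is the monodromization of Buslaev and Fedotov \cite{BF}, and its factorization into local connection matrices follows an idea of Krichever \cite{Kr}. Three auxiliary lemmas of a standard kind are proved in the Appendix.

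\section{Curvature of a $q$-pencil}\label{curvsec}

\subsection{}
For a matrix or scalar function $X$ of $z$ we write
\[
X_N(z)=X(q^{N-1}z)\cdots X(qz)X(z).
\]
If $\zeta$ has order $N$, then $X_\zeta$ denotes $X_N$ at $q=\zeta$. We put $\bP=w\M$, so that $\bP_\zeta=w_\zeta\bC_\zeta$.

The matrices $\bC_\zeta(\uu,\zeta z)$ and $\bC_\zeta(\uu,z)$ are conjugate by $\M(\zeta,\uu,z)$. Hence the characteristic polynomial of the curvature depends on $z$ through $Z=z^N$. The function $w_\zeta$ is a polynomial of degree $d$ in $Z$, and
\begin{equation}\label{fdef}
f_{j,\zeta}(\uu,z)=\tr\wedge^j\bP_\zeta(\uu,z),\qquad 1\leq j\leq n,
\end{equation}
is a polynomial of degree at most $jd$ in $Z$. If $N$ is prime to $e$, then
\begin{equation}\label{wfrob}
w_\zeta(\uu,z)=w(1,\uu^N,z^N).
\end{equation}

\begin{example}
Let $\M=(1-z)/(1-uz)$. Then $\bC_\zeta=(1-z^N)/(1-u^Nz^N)$, so (b) holds with $D=1$. The shift operator for $u\to qu$ is $A=(1-uz)^{-1}$.
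\end{example}

\subsection{}
Two of the implications are immediate.

\begin{prop}\label{easy}
For any $q$-pencil, each of (a) and (b) implies (c).
\end{prop}

\begin{proof}
For (b), put $\uu^N=1$ and use (P2). Assume (a). For all but finitely many $\zeta$ the shift operators specialize at $q=\zeta$ to elements of $\GL_n(\Q(\zeta)(\uu,z))$, which conjugate $\bC_\zeta$ to its shifts. So $\det(Y-\bC_\zeta)$ is invariant under each substitution $u_i\to\zeta^mu_i$. By (P1) this identity can be evaluated at any point $\uu$ of the torus. If the order $N$ of $\zeta$ is prime to $m$, we find that $\bC_\zeta(\zeta^\bb,z)$ has the same eigenvalues as $\bL_0^N$.
\end{proof}

\section{Frobenius intertwiners near roots of unity}\label{frobsec}

\subsection{}
An intertwiner may degenerate when $q$ approaches a root of unity. The next lemma says that its effect on the spectrum survives.

\begin{lem}\label{limit}
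Let $q_j\to\xi$ in the disc $|q-1|_p<1$, where $\xi^N=1$. Let $\bA^{(j)}\to\bA$ and $\bB^{(j)}\to\bB$ in $\mathsf{Mat}_n(\E)$. Assume that
\[
\bA^{(j)}(z)\,\Fr_j(z)=\Fr_j(q_jz)\,\bB^{(j)}(z),\qquad \Fr_j\in\GL_n(\E).
\]
Then the products $\bA_N$ and $\bB_N$, formed with $q=\xi$, have the same set of eigenvalues.
\end{lem}

\begin{proof}
Let $\sigma_q$ be the isometry $f(z)\mapsto f(qz)$ of $\E$. We have $\|\sigma_q-1\|\leq|q-1|_p$: this is clear on polynomials and passes to their quotients. Consider the bounded $\Omega$-linear operators
\[
X_j=\sigma_{q_j}^{-N}\circ\bA^{(j)}_N,\qquad X_j'=\sigma_{q_j}^{-N}\circ\bB^{(j)}_N
\]
on $\E^n$. They converge in norm to $\bA_N$ and $\bB_N$, and $X_j\Fr_j=\Fr_jX_j'$. Let $f$ be the characteristic polynomial of $\bA_N$, with coefficients written on the left. Then $f(X_j)\to0$. Since $f(X_j')=\Fr_j^{-1}f(X_j)\Fr_j$, the spectral radius of $f(X_j')$ tends to zero.

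We claim that $F=f(\bB_N)=\lim f(X_j')$ is nilpotent. Otherwise write $\E^n=E_1\oplus E_0$, where $F$ is invertible on $E_1\neq0$ and nilpotent on $E_0$. Choose norms on the summands and $\kappa>0$ such that $\|Fy\|\geq\kappa\|y\|$ on $E_1$ and $\|F|_{E_0}\|<\kappa$, and take the maximum norm on the sum. An operator $F'$ with $\|F'-F\|<\kappa$ preserves the set of vectors $y_1+y_0$ with $\|y_0\|\leq\|y_1\|$, and multiplies $\|y_1\|$ by at least $\kappa$. So its spectral radius is at least $\kappa$, a contradiction.

Thus every eigenvalue of $\bB_N$ is a root of $f$. The other inclusion follows by symmetry.
\end{proof}

\subsection{}
We apply this to a composition of many intertwiners.

\begin{prop}\label{frobc}
If a $q$-pencil has Frobenius intertwiners at $p$, then $\bC_\zeta(\zeta^\bb,z)$ is unipotent for every $\zeta$ of $p$-power order and every $\bb\in\Z^r$. In particular (c) holds.
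\end{prop}

\begin{proof}
Generic pairs are dense. Indeed, let $1,a_1,\dots,a_r$ be linearly independent over $\Q$. A nonzero polynomial in $q,q^{a_1},\dots,q^{a_r}$ is then a nonzero analytic function on the disc $|q-1|_p<1$, so only countably many $q$ are not generic.

By (P2) we may assume $\zeta\neq1$. Fix $\nu\geq1$ and choose $\xi$ with $\xi^{p^\nu}=\zeta$. The order $N$ of $\xi$ is $p^\nu$ times the order of $\zeta$. Let $(q,\ba)$ be generic and put $\uu=q^{p^\nu\ba}$. For $0\leq i<\nu$ we apply Definition \ref{frobdef} to the generic pair $(q^{p^i},p^{\nu-i-1}\ba)$ and substitute $z\to z^{p^i}$. The product of these intertwiners is a gauge transformation over $\E$ between $\M(q,\uu,z)$ and $\M(q^{p^\nu},\uu,z^{p^\nu})$. Let $(q,\ba)\to(\xi,\bb)$. By Lemma \ref{limit} the matrices
\[
\bC_\xi(\zeta^\bb,z)\qquad\text{and}\qquad\bC_\zeta(\zeta^\bb,z^{p^\nu})^{p^\nu}
\]
have the same eigenvalues.

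Regard the eigenvalues of each curvature as algebraic functions of its variable $Z$. We have shown that if $\lambda(Z)$ is an eigenvalue of $\bC_\zeta$, then $\lambda(Z)^{p^\nu}$ is an eigenvalue of $\bC_\xi$. The eigenvalues of $w_\xi\bC_\xi$ are integral over $\Omega[Z]$ and $w_\xi$ has degree $d$. So the poles of $\lambda^{p^\nu}$ at finite $Z$ have order at most $d$. As $\nu$ is arbitrary, $\lambda$ has no finite poles. By (P1) it has no pole at infinity. Hence $\lambda$ is constant, and its value at $Z=0$ equals $1$ by (P3).
\end{proof}

\section{Isospectrality}\label{isosec}
In this section $\M$ is a $q$-pencil satisfying (c), and we prove (b). Let us call a root of unity {\it good} if it has the property in (c). A Galois conjugate of a good root is good. The primitive $N$-th roots of unity become dense in the unit circle as $N\to\infty$. Hence every point of the compact torus $|q|=|u_1|=\dots=|u_r|=1$ is a limit of points $(\zeta',\zeta'^{\,\bb})$, with $\zeta'$ good and of growing order.

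\subsection{}
We begin with the archimedean estimate.

\begin{prop}\label{bound}
There is $H_0\geq1$, depending only on $n$ and $d$, such that for every complex root of unity $\zeta$ all coefficients of the Laurent polynomials $f_{j,\zeta}(\uu,z)$ have absolute value at most $H_0$.
\end{prop}

\begin{proof}
Let $N$ be the order of $\zeta$ and fix $\uu$ with $|u_i|=1$. Write
\[
\det(Y-\bP_\zeta(\uu,z))=\sum_{i=0}^{nd}\sum_{j=0}^{n}c_{ij}Z^iY^j,\qquad H=\max|c_{ij}|.
\]
By Cauchy's inequality in $\uu$ it is enough to bound $H$.

Put $\rho=\eta^{n+1}$, and let $J$ be the number of pairs $(i,j)$. The numbers $|c_{ij}|\rho^i\eta^j$ are multiples of distinct powers of $\eta$. Two nonzero ones are within a factor $2J$ of each other only for $\log\eta$ in an interval of length at most $2\log(2J)$. Hence there is $H_1=H_1(n,d)$ and a choice of $\eta$, with $1\leq\eta\leq\rho\leq H_1$, for which one term $|c_{ij}|\rho^i\eta^j$ exceeds twice the sum of the others. This term is at least $H$.

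Let $|z|=\rho^{1/N}$. By Rouch\'e's theorem $\bP_\zeta(\uu,z)$ has $j$ eigenvalues in $|Y|<\eta$ and $n-j$ eigenvalues in $|Y|>\eta$. By Jensen's formula the product of the latter has absolute value at least
\[
\frac{H}{2\eta^j}\geq 2\kappa,\qquad\text{where}\quad\kappa=\frac{H}{4H_1^n}.
\]
If $j=n$, then $2\kappa\leq1$ and we are done. Otherwise, at each point of this circle, $\wedge^{n-j}\bP_N(\zeta,\uu,z)$ has a simple eigenvalue of absolute value at least $2\kappa$ which strictly dominates the others.

Choose $(\zeta',\uu')=(\zeta',\zeta'^{\,\bb})$ close to $(\zeta,\uu)$, with $\zeta'$ good of order $N'\geq N$. We apply Lemma \ref{cone} to the matrix $\wedge^{n-j}\bP_N(\zeta',\uu',z)$ and the rotation by $\zeta'^N$. The product of $N'L$ consecutive factors is $(\wedge^{n-j}\bP_{\zeta'})^{NL}$. Hence the spectral radius of $\wedge^{n-j}\bP_{\zeta'}(\uu',z)$ is at least $\kappa^{N'/N}$.

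On the other hand, $\bC_{\zeta'}(\uu',z)$ is unipotent, so this spectral radius equals $|w_{\zeta'}|^{n-j}$. The function $w_{\zeta'}$ is a product of $d$ factors $1-\omega z^{N'}$ with $|\omega|=1$. Therefore
\[
\kappa^{N'/N}\leq\big(2\rho^{N'/N}\big)^{dn},
\]
which gives $\kappa\leq(2H_1)^{dn}$.
\end{proof}

\begin{example}
The conditions of Theorem \ref{main} are not automatic. For $c\in\Z$ the matrix
\[
\M=\begin{pmatrix}1&f\\0&1\end{pmatrix}\begin{pmatrix}1&0\\f&1\end{pmatrix},\qquad f=\frac{c\,(u-1)z}{1-z^2},
\]
is a $q$-pencil with trace $2+f^2$. For large $c$ it violates Proposition \ref{bound} at $\zeta=1$, so it has no Frobenius intertwiners at any prime.
\end{example}

\subsection{}
Next we bound the denominators. If $\bP$ has integer coefficients, this step is not needed.

\begin{prop}\label{denom}
There is an integer $\Delta\geq1$ such that $\Delta\bP_N$ has entries in $\Z[q^{\pm1},\uu^{\pm1},z]$ for all $N\geq1$.
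\end{prop}

\begin{proof}
Let $\ell$ be one of the finitely many primes in the denominators of $\bP$. Equip $\Q(q,\uu,z)$ with the $\ell$-adic Gauss norm. As $|w|=1$, we must show that the matrices $\M_N$ are bounded. They are the matrices of the powers of the semilinear operator $Ty=y(qz)\M(z)$ on row vectors. Choose a cyclic vector for $T$ and let $a_1,\dots,a_n$ be the coefficients in Lemma \ref{cyclic}.

Consider any finite set of nonzero Laurent polynomials in $q,\uu,z$. We can choose $\bb$ so that the substitution $\uu=q^{\bb}$ sends their distinct monomials to distinct monomials. For $F\in\Q[q^{\pm1}]$ we have $|F(\zeta)|_\ell\to|F|$ as the order of $\zeta$ grows. This follows by factoring $F$, because an $\ell$-adic disc of radius less than $1$ contains finitely many roots of unity. So the Gauss norms of the specializations of our polynomials at $(\zeta,\zeta^\bb)$ converge to the original norms.

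It follows that for $\zeta$ of large order the cyclic vector specializes to a cyclic vector, and that $|a_i(\zeta,\zeta^\bb,z)|\to|a_i|$. For good $\zeta$ the curvature is unipotent, so its powers are $\ell$-adically bounded. Lemma \ref{cyclic} gives $|a_i(\zeta,\zeta^\bb,z)|\leq1$. Hence $|a_i|\leq1$, and by the same lemma the $\M_N$ are bounded.
\end{proof}

\subsection{}
The third ingredient is a version of the classical congruence $\tr A^\ell\equiv\tr A$, and it has the same proof by counting necklaces.

\begin{prop}\label{congr}
Let $\ell$ be an odd prime which does not divide the denominators of $\bP$, and let $\zeta$ have order $N=\ell N'$. Then
\[
f_{j,\zeta}(\uu,z)\equiv f_{j,\zeta^\ell}(\uu^\ell,z^\ell)\pmod{\ell\,\Z_{(\ell)}[\zeta][\uu^{\pm1},z]}.
\]
\end{prop}

\begin{proof}
We represent $\wedge^j\bP$ by a directed graph, with one edge $\varepsilon$ for each monomial $c_\varepsilon\mu_\varepsilon z^{d(\varepsilon)}$ in each entry. Here $c_\varepsilon\in\Z_{(\ell)}$ and $\mu_\varepsilon$ is a monomial in $q,\uu$. Then $f_{j,\zeta}$ is the sum, over closed paths $(\varepsilon_0,\dots,\varepsilon_{N-1})$, of the weights
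\[
\prod_{i=0}^{N-1}c_{\varepsilon_i}\,\mu_{\varepsilon_i}(\zeta,\uu)\,(\zeta^iz)^{d_i},\qquad d_i=d(\varepsilon_i).
\]
Since $f_{j,\zeta}$ is a polynomial in $z^N$, we may keep only the paths with $N\mid\sum d_i$. Their weights are invariant under cyclic rotation. Rotation by $N'$ has order $\ell$, so modulo $\ell$ only its fixed points contribute.

A fixed path is the $\ell$-fold repetition of a closed path of length $N'$ whose degree $d'=\sum_{i<N'}d_i$ is divisible by $N'$. For such a path
\[
\sum_{i<N}id_i=\ell\sum_{i<N'}id_i+N'd'\,\frac{\ell(\ell-1)}2\equiv\ell\sum_{i<N'}id_i\pmod N.
\]
As $c_\varepsilon^\ell\equiv c_\varepsilon$, its weight is congruent to the weight of the short path at $(\zeta^\ell,\uu^\ell,z^\ell)$. The sum of the latter weights is $f_{j,\zeta^\ell}(\uu^\ell,z^\ell)$.
\end{proof}

\subsection{}
We now combine the three propositions.

\begin{thm}\label{cb}
For any $q$-pencil, (c) implies (b).
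\end{thm}

\begin{proof}
Let $\ell>2H_0\Delta^n$ be a prime dividing the order of $\zeta$. Let $x$ be a coefficient of $f_{j,\zeta}(\uu,z)-f_{j,\zeta^\ell}(\uu^\ell,z^\ell)$. By Propositions \ref{denom} and \ref{congr}, $\Delta^nx/\ell$ is an algebraic integer. By Proposition \ref{bound} all its conjugates have absolute value less than $1$. Hence $x=0$.

Let $D$ be the product of $e$ and of all primes up to $2H_0\Delta^n$. If the order $N$ of $\zeta$ is prime to $D$, we remove its prime factors one at a time and get $f_{j,\zeta}(\uu,z)=f_{j,1}(\uu^N,z^N)$. Together with \eqref{wfrob} this is (b).
\end{proof}

\section{Isospectral families}\label{famsec}

\subsection{}
In this section we work over $\C$. We describe the family in which the dual equations will lie. Fix a polynomial $v(W)$ of degree $g$ with $v(0)=1$. Let $\mathcal B$ be the affine space of tuples $\beta=(B_1(W),\dots,B_e(W))$, where each $vB_j$ is an $n\times n$ matrix of polynomials of degree at most $g$. For a variable $s$ we put
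\begin{align}
\tM(\beta,s,W)&=B_e(W)\,B_{e-1}(sW)\cdots B_1(s^{e-1}W),\label{dualM}\\
\tM^{[N]}(\beta,s,W)&=\tM(\beta,s,W)\,\tM(\beta,s,s^eW)\cdots\tM(\beta,s,s^{e(N-1)}W).\notag
\end{align}
Thus $\tM^{[N]}$ is the matrix of the $N$-th power of the semilinear operator
\[
\widetilde Ty=\tM(\beta,s,W)\,y(s^eW).
\]

Let $s_c=\exp(2\pi i/ce)$ for $c\geq1$. At $s=s_c$ the operator $\widetilde T^c$ is linear. Given monic polynomials $\chi_c\in\C(W)[Y]$ with $\chi_1|_{Y=0}\neq0$, we define a closed subvariety
\begin{equation}\label{Vdef}
V=\big\{\beta\in\mathcal B:\ \det\big(Y-\tM^{[c]}(\beta,s_c,W)\big)=\chi_c\ \text{ for all }c\geq1\big\}.
\end{equation}

\subsection{}
On $\mathcal B$ the degree of $\tM^{[N]}$ in $\beta$ grows with $N$. On $V$ it stays bounded.

\begin{prop}\label{relation}
There is $h$ such that for any $\beta_0,\dots,\beta_h\in V$ there are $\lambda_0,\dots,\lambda_h\in\C$, not all zero, with
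\[
\sum_{i=0}^h\lambda_i\,\tM^{[N]}(\beta_i,s,W)=0\qquad\text{for all }N\geq0,
\]
identically in $s$ and $W$.
\end{prop}

\begin{proof}
The matrix $\tM^{[N]}\prod_{i<eN}v(s^iW)$ is a polynomial in $s$ and $W$. Its coefficients are regular functions of $\beta$. It is enough to show that the restrictions of these functions to $V$, for all $N$ together, span a space of finite dimension $h$. We may treat the irreducible components $S$ of $V$ separately.

Let $\overline S$ be the normalization of the projective closure of $S$. Our functions can have poles only along the finitely many prime divisors of $\overline S$ at infinity. It suffices to bound the orders of these poles independently of $N$.

Fix such a divisor. It defines an absolute value on $F=\C(S)$, trivial on $\C$, which we extend to $F(s,W)$ by the Gauss norm. The polynomials $v(s^iW)$ have norm $1$, so we must show that the powers of $\widetilde T$ are bounded. The condition with $c=1$ shows that $\det B_j\neq0$, hence $\widetilde T$ is bijective. Choose a cyclic vector over $F(s,W)$, with coefficients $a_1,\dots,a_n$ as in Lemma \ref{cyclic}.

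A nonzero polynomial in $F[s,W]$ keeps its Gauss norm under all but finitely many specializations of $s$ to complex numbers. To see this, scale it to norm $1$ and reduce to the residue field. So for large $c$ the cyclic vector remains cyclic at $s=s_c$, and $|a_i(s_c,W)|=|a_i|$. At $s=s_c$ the linear operator $\widetilde T^c$ has characteristic polynomial $\chi_c$, whose coefficients have norm at most $1$. By the Cayley--Hamilton theorem its powers are bounded. Lemma \ref{cyclic} gives $|a_i|\leq1$, and a second application of this lemma finishes the proof.
\end{proof}

\section{The dual equation}\label{dualsec}

\subsection{}
Let $\M$ be a $q$-pencil and fix $\ba\in\R^r$. We pass to the additive variables
\[
z=\exp(2\pi ix),\qquad q=\exp(2\pi i\tau),\qquad\uu=\exp(2\pi i\tau\ba),\qquad k=1/\tau,
\]
where $\re k>0$ and $|k|$ is large. Equation \eqref{qde} becomes
\begin{equation}\label{addeq}
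\Psi(x+\tau)=\M(x)\Psi(x),\qquad\M(x+1)=\M(x).
\end{equation}
The zeros of $w$ form the set
\[
\Sigma=\{j/e-\gamma_\alpha\tau:\ j\in\Z,\ 1\leq\alpha\leq g\},\qquad\gamma_\alpha=(i_\alpha+\bj_\alpha\cdot\ba)/e\in\R.
\]
By (P2) the coefficients of the polynomials $w(\M^{\pm1}-\bL_0^{\pm1})$ are $O(|\tau|)$. Together with (P1) this gives, for all $x\notin\Sigma$,
\begin{equation}\label{small}
\|\M(x)^{\pm1}-\bL_0^{\pm1}\|\leq\frac{C|\tau|}{\min(1,\dist(x,\Sigma))^{g}}.
\end{equation}

Let $C_0\geq1$ be the constant of Lemma \ref{sum} and let $0<\delta\leq1$. Since $\bL_0$ is unipotent, there is a norm on $\C^n$, depending on $\delta$, for which $\|\bL_0^{\pm1}-1\|\leq\delta/4C_0$. By \eqref{small} there is $K(\delta)$ such that for $|k|>K(\delta)$ we have, in this norm,
\begin{equation}\label{small2}
\|\M(x)^{\pm1}-1\|\leq\frac{\delta}{2C_0}\qquad\text{if }\dist(x,\Sigma)\geq|\tau|^{1/2g}.
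\end{equation}

\subsection{}
We construct a solution of \eqref{addeq} in each gap between the clusters of $\Sigma$. Call an angle $\vartheta$ {\it admissible} if both $\vartheta$ and $\vartheta+\arg\tau$ lie in $[\pi/8,7\pi/8]$. Since $|\arg\tau|<\pi/2$, the admissible angles form an interval of positive length. Let $\Pi$ be the strip of Lemma \ref{sum} for an admissible $\vartheta$, and put
\[
x_j=(j+1/2)/e,\qquad\Pi_j=x_j+\tau\Pi,\qquad j\in\Z.
\]
For large $|k|$ the distance from $\Pi_j$ to $\Sigma$ is bounded below by a positive constant. So, after increasing $K(\delta)$, the estimate \eqref{small2} holds on all these strips. On $\Pi_j$ we use the coordinate $t=k(x-x_j)\in\Pi$.

\begin{lem}\label{solutions}
For $\re k>0$ and $|k|>K(1)$, equation \eqref{addeq} has a unique meromorphic solution $\Psi_j$ which is holomorphic on $\Pi_j$, is $O(\exp(4|\im t|))$ there, and satisfies $\Psi_j(x_j)=1$. It does not depend on $\vartheta$, it is holomorphic in $k$, and $\Psi_{j+e}(x+1)=\Psi_j(x)$. If also $|k|>K(\delta)$, then
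\begin{equation}\label{growth}
\|\Psi_j(x)^{\pm1}\|\leq2\exp(\delta|\im t|),\qquad x\in\Pi_j.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal S$ be the operator of Lemma \ref{sum}. By \eqref{small2} the equations
\[
\Psi=1+\mathcal S\big((\M-1)\Psi\big),\qquad\Phi=1+\mathcal S\big(\Phi(\M^{-1}-1)\big)
\]
are solved by convergent Neumann series, and $\|\Psi\|_\delta,\|\Phi\|_\delta\leq2$. Their solutions satisfy $\Psi(t+1)=\M\Psi(t)$ and $\Phi(t+1)=\Phi(t)\M^{-1}$, and these relations extend them meromorphically to $\C$.

Let $\Psi'$ be any solution as in the statement. Then $\Phi\Psi'$ is an entire $1$-periodic function of $t$ which is $O(\exp(5|\im t|))$. Since $5<2\pi$, it is constant, equal to $1$. This proves uniqueness, and it shows that $\Phi=\Psi^{-1}$, which gives \eqref{growth}. The periodicity in $j$ follows from uniqueness.

Let $\vartheta'$ be another admissible angle. Since $2\cot(\pi/8)<5$, a point of the strip for $\vartheta'$ is reached from $\Pi$ in at most $5|\im t|+2$ unit steps. These steps stay within admissible strips, where $\|\M^{\pm1}\|\leq1+\delta/2$. So $\Psi$ is holomorphic and $O(\exp(4|\im t|))$ on the new strip, and by uniqueness it is the solution for $\vartheta'$. Finally, we can keep $\vartheta$ fixed while $k$ varies locally. The Neumann series then converges uniformly and its terms are holomorphic in $k$.
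\end{proof}

\subsection{}
The ratio $\Psi_j^{-1}\Psi_{j-1}$ has period $\tau$. Hence
\[
\Psi_{j-1}(x)=\Psi_j(x)\,B_j(k,W_j),\qquad W_j=\exp(2\pi ik(x-j/e)),
\]
where $B_j$ is meromorphic in $W_j\in\C^\times$. Put
\begin{equation}\label{vdef}
v(W)=\prod_{\alpha=1}^g\big(1-\exp(2\pi i\gamma_\alpha)W\big).
\end{equation}
This polynomial does not depend on $k$. We say that a function holomorphic on the half-plane $\re k\geq K(1)+1$ has {\it type zero} if it is $O(\exp(\epsilon|k|))$ there for every $\epsilon>0$.

\begin{prop}\label{typezero}
The matrix $v(W)B_j(k,W)$ is a polynomial in $W$ of degree at most $g$. Its coefficients are functions of $k$ of type zero.
\end{prop}

\begin{proof}
For $x\in\Pi_{j-1}$ choose an integer $L>0$ with $x+L\tau\in\Pi_j$. Then $L\leq3|k|+2$ and
\begin{equation}\label{Bformula}
B_j=\Psi_j(x+L\tau)^{-1}\,\M(x+(L-1)\tau)\cdots\M(x)\,\Psi_{j-1}(x).
\end{equation}
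The only points of $\Sigma$ between the two strips are $j/e-\gamma_\alpha\tau$. So the $\alpha$-th factor of $w$ vanishes at no more than one of the points $x+l\tau$. This zero is simple, and it occurs only if the $\alpha$-th factor of $v(W_j)$ vanishes. Hence $vB_j$ is holomorphic on $\C^\times$. For fixed $k$ and $|\im t|\to\infty$, formulas \eqref{Bformula} and \eqref{growth} give $B_j=O(\exp(2|\im t|))$. So $B_j$ is regular at $W=0$ and $W=\infty$. This proves the first claim.

We compute the coefficients by Cauchy's formula on the circle $|W_j|=\exp(2\pi)$, that is, for $\im k(x-j/e)=-1$. By \eqref{Bformula} they are holomorphic in $k$. Fix $\delta$ and let $|k|$ be large. On this circle $|\im t|\leq|k|+1$ in both strips, so the two outer factors in \eqref{Bformula} are $O(\exp(\delta|k|))$.

As the $\gamma_\alpha$ are real, all points $x+l\tau$ are at distance at least $|\tau|$ from $\Sigma$. By \eqref{small} each middle factor is therefore $O(|k|^g)$. All but $O(|k|^{1-1/2g})$ of them satisfy \eqref{small2} and have norm at most $1+\delta/2$. Altogether
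\[
\log\|B_j\|\leq4\delta|k|+O\big(|k|^{1-1/2g}\log|k|\big),
\]
uniformly in $\arg k$. Since $\delta$ is arbitrary, the coefficients have type zero.
\end{proof}

\subsection{}
We have obtained a holomorphic curve $\beta(k)=(B_1,\dots,B_e)$ in the space $\mathcal B$ of Section \ref{famsec}. Put
\[
W=\exp(2\pi ikx),\qquad s=\exp(2\pi ik/e).
\]
Then $W_j(x+1)=s^{e-j}W$. Since $\Psi_0=\Psi_eB_e\cdots B_1$ and $\Psi_e(x+1)=\Psi_0(x)$, we arrive at the {\it dual equation}
\begin{equation}\label{dualeq}
\Psi_0(x+1)=\Psi_0(x)\,\tM(\beta(k),s,W).
\end{equation}
It depends on $k$ in two ways: periodically through $s$, and with type zero through $\beta(k)$. The next proposition separates the two.

Let $\chi$ be the spectral polynomial of $\M$, and let $V$ be the variety \eqref{Vdef} for
\begin{equation}\label{chic}
\chi_c=\chi\big(\exp(2\pi ic\,\ba),W^c,Y\big).
\end{equation}
Note that $\chi_1|_{Y=0}\neq0$ by (P1).

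\begin{prop}\label{inV}
If $\M$ satisfies (b), then $\beta(k)\in V$ for all $k$ with $\re k\geq K(1)+1$.
\end{prop}

\begin{proof}
Fix $c\geq1$. Let $N\equiv1\pmod{ceD}$ be large and take $k=N/c$. Then $q=\zeta$ is a root of unity of order $N$, and
\[
s=s_c,\qquad z^N=W^c,\qquad\uu^N=\exp(2\pi ic\,\ba).
\]
Since $N\tau=c$, we can compute $\Psi_0(x+c)$ from \eqref{addeq} and from \eqref{dualeq}:
\[
\bC_\zeta(\uu,z)\,\Psi_0(x)=\Psi_0(x)\,\tM^{[c]}(\beta(k),s_c,W).
\]
By (b) we conclude that
\[
\det\big(Y-\tM^{[c]}(\beta(k),s_c,W)\big)=\chi_c.
\]
For fixed $c$ this is a finite system of polynomial equations $F(\beta)=0$ on $\mathcal B$. Each function $F(\beta(k))$ has type zero, and it vanishes at all large $k$ in the progression $1/c+eD\Z$. By Carlson's theorem \cite[\S5.8]{Ti}, a function of type zero on a closed right half-plane which vanishes on an infinite real arithmetic progression is zero. So the equations hold for all $k$.
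\end{proof}

\section{Construction of the shift operators}\label{proofsec}

\subsection{}
Both Theorem \ref{main} and Theorem \ref{finite} follow from the next statement.

\begin{thm}\label{pigeon}
Fix $w$ and $\chi$. There is $h$ with the following property. Let $\M^{(0)},\dots,\M^{(h)}$ be irreducible $q$-pencils with denominator $w$ and spectral polynomial $\chi$ which satisfy (b), and let $\bb_0,\dots,\bb_h\in\Z^r$. Then two of the matrices $\M^{(i)}(q,q^{e\bb_i}\uu,z)$ are gauge equivalent.
\end{thm}

\begin{proof}
Fix $\ba\in\R^r$ such that $1,a_1,\dots,a_r$ are linearly independent over $\Q$. The polynomials \eqref{vdef} and \eqref{chic} do not change when $\ba$ is replaced by $\ba+e\bb$. So all these vectors give the same variety $V$. Let $h$ be the number attached to $V$ by Proposition \ref{relation}.

Choose a large real $k$ such that $q=\exp(2\pi i/k)$ and the components of $\uu=\exp(2\pi i\ba/k)$ are algebraically independent over $\Q$, and such that $k$ is an irrational number which is not Liouville. Almost every $k$ has these properties. We apply Section \ref{dualsec} to $\M^{(i)}$ and $\ba+e\bb_i$, with $\vartheta=\pi/2$. By Proposition \ref{inV} we get points $\beta_i\in V$. In the rest of the proof $\M$, $\Psi$ and $\tM$ denote the block diagonal matrices formed from the $h+1$ equations, their solutions $\Psi_0$ and their duals.

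\smallskip
{\it Step 1: a submodule of the dual equation.}
Let $\widetilde{\mathcal U}\subset\bigoplus_{i=0}^h\C(W)^n$ be the span of the vectors $\widetilde T^N(y,\dots,y)$, where $y\in\C^n$ and $N\geq0$. It is stable under $\widetilde T$ and projects onto each summand. By Proposition \ref{relation} it lies in a subspace $\sum\lambda_iy_i=0$, so it is proper. Let $Q(W)$ be a matrix whose columns form a basis of $\widetilde{\mathcal U}$. Then
\[
\tM(W)\,Q(s^eW)=Q(W)\,S(W)
\]
for an invertible rational matrix $S$. The matrix $X(x)=\Psi(x)Q(W)$ satisfies
\begin{equation}\label{Xeq}
X(x+\tau)=\M(x)X(x),\qquad X(x+1)=X(x)S(W).
\end{equation}

\smallskip
{\it Step 2: the span of the columns of $X$ is defined over $\C(z)$.}
Let $X_I$ be the maximal minors of $X$. By \eqref{Xeq} we have $X_I(x+1)=\det S(W)\,X_I(x)$. So their ratios are meromorphic functions of $z\in\C^\times$. We must show that they are meromorphic at $0$ and $\infty$.

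Since $k$ is real, $\Sigma\subset\R$, and $\Psi$ is holomorphic off the real axis. By \eqref{growth} and \eqref{addeq}, the $X_I$ are holomorphic for large $\im x$ and are $O(\exp(C\im x))$ for $0\leq\re x\leq1$. Near $W=0$ write $\det S=\gamma W^\mu\exp\big(\sum_{j\geq1}r_jW^j\big)$, and put
\[
\phi(x)=\exp\Big(x\log\gamma+\pi i\mu k\,x(x-1)+\sum_{j\geq1}\frac{r_jW^j}{\exp(2\pi ijk)-1}\Big).
\]
The series converges for small $W$ because $k$ is not Liouville. We have $\phi(x+1)=\det S(W)\phi(x)$, and $\phi^{-1}=O(\exp(C\im x))$ for $0\leq\re x\leq1$. Hence $X_I/\phi$ is a holomorphic function of $z$ in a punctured disc, bounded by a power of $|z|$. So it is meromorphic at $z=0$. The point $z=\infty$ is treated in the same way. Thus the ratios of the $X_I$ are rational in $z$.

\smallskip
{\it Step 3: conclusion.}
We have found a proper subspace $\mathcal U\subset\bigoplus_i\C(z)^n$. By \eqref{Xeq} it is a submodule of the direct sum of our $q$-difference modules. It projects onto each summand, because $\Psi$ is block diagonal and invertible. The summands are simple, since irreducibility is preserved by an extension of an algebraically closed field of constants. If they were pairwise non-isomorphic, every submodule would be a sum of some of them, and $\mathcal U$ would be the whole space. So two of them are gauge equivalent over $\C(z)$.

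A nonzero finite pole of such a gauge transformation lies in the $q^\Z$-orbit of a zero of $w$. So the transformation has a denominator in $\Q(q,\uu)[z]$. The numerators of a given degree form the solution space of a linear system over $\Q(q,\uu)$. The determinant does not vanish identically on this space, so there is an invertible solution over $\Q(q,\uu)$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{finite}}
Proposition \ref{easy} and Theorem \ref{cb} give (a)$\,\Rightarrow\,$(c)$\,\Leftrightarrow\,$(b). By Proposition \ref{frobc}, Frobenius intertwiners at one prime imply (c).

Assume (b). In Theorem \ref{pigeon} take all $\M^{(i)}$ equal to $\M$, and let $\bb_i$ be $i$ times the $j$-th basis vector. Then the shifts of $\M$ by $u_j\to q^{ei}u_j$ and by $u_j\to q^{ei'}u_j$ are gauge equivalent for some $i<i'$. This gives a shift operator for $u_j\to q^{e(i'-i)}u_j$. Iterating, we may take the same exponent $m$ for all $j$. This proves (a).

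Theorem \ref{finite} follows from (a)$\,\Rightarrow\,$(b) and Theorem \ref{pigeon} with all $\bb_i=0$. \qed

\begin{rem}
Irreducibility cannot be omitted. The $q$-pencil
\[
\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad f=(u-1)\Big(\frac{z}{1-z}+\frac{uz}{1+z}\Big),
\]
satisfies (b). The ratio of the residues of $f\,dz/z$ at $z=-1$ and $z=1$ equals $-u$ and is determined by the gauge class. So this $q$-pencil is not periodic.
\end{rem}

\subsection{Proof of the corollaries}
For Corollary \ref{onecor} we repeat the proof of Proposition \ref{easy} with the shift in $u_1$ only. For infinitely many $\zeta$ the eigenvalues of $\bC_\zeta(\zeta^\bb,z)$ do not change if we replace $b_1$ by $0$. The curvature is then the $N$-th power of $\M(\zeta,\zeta^\bb,0)$, which is unipotent by (P3). So (c) holds and Theorem \ref{main} applies.

In Corollary \ref{KScor} condition (b) holds. We solve
\[
G(qz)\,\bL\exp\Big(\sum_{j\geq1}\Lambda_j(q,\uu)z^j\Big)=\M(z)G(z)
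\]
recursively, with diagonal matrices $\Lambda_j$ and a series $G=1+O(z)$ having ones on the diagonal. The recursion divides only by $q^jL_b-L_a$, where $L_a\neq L_b$ are entries of $\bL$. So $G^{\pm1}$ and $\Lambda_j$ have no poles along any hypersurface $q=\mathrm{const}\neq0$, and
\[
\Psi=G\,\exp\Big(\sum_{j\geq1}\frac{\Lambda_jz^j}{q^j-1}\Big).
\]
Let $\zeta$ have order $N$ prime to $D$. The matrices $\bC_\zeta$ and $\M(1,\uu^N,z^N)$ are conjugate to
\[
\bL^N\exp\Big(N\sum_j\Lambda_{Nj}(\zeta,\uu)z^{Nj}\Big)\quad\text{and}\quad\bL^N\exp\Big(\sum_j\Lambda_j(1,\uu^N)z^{Nj}\Big)
\]
respectively. The entries of $\bL^N$ are distinct, so (b) gives $N\Lambda_{Nj}(\zeta,\uu)=\Lambda_j(1,\uu^N)$. This says that the simple poles at $q=\zeta$ cancel in
\[
\frac{\Lambda_{Nj}(q,\uu)}{q^{Nj}-1}-\frac{\Lambda_j(q^{N^2},\uu^N)}{q^{N^2j}-1}.
\]
All other terms in the exponent of $\Psi$ are regular at $q=\zeta$. \qed

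\section{$q$-deformations of Picard--Fuchs equations}\label{aperysec}

\subsection{}
Consider a differential equation
\begin{equation}\label{ode}
z\frac{d\Psi}{dz}=A(z)\Psi,\qquad A\in\mathsf{Mat}_n(\overline\Q(z)).
\end{equation}
To allow parameters such as $q^{1/2}$ we write $q=t^m$. A {\it rational $q$-deformation} of \eqref{ode} is a matrix
\[
\M(t,z)=1+(q-1)\bA(t,z),
\]
where $\bA\in\mathsf{Mat}_n(\overline\Q(t,z))$ has no pole along $t=1$ and $\bA(1,z)=A(z)$. We say that it has a {\it Frobenius structure} if there are a prime $p$, an embedding $\overline\Q\subset\Omega$ and a power $P>1$ of $p$ with the following property: for every transcendental $t\in\Omega$ with $|t-1|_p<1$ there is $\Fr\in\GL_n(\E)$ such that
\[
\M(t,z)\,\Fr(z)=\Fr(qz)\,\M(t^P,z^P).
\]
Conditions (P1)--(P3) are not assumed here.

\begin{thm}\label{circle}
If \eqref{ode} has a rational $q$-deformation with a Frobenius structure, then its monodromy along any circle $|z|=\rho$ which avoids the poles of $A$ has unipotent $m$-th power.
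\end{thm}

\begin{proof}
Let $\xi$ be a root of unity of order $N=P^\nu$. For large $\nu$ the matrix $\M$ has no pole along $t=\xi$. Composing $\nu$ intertwiners, we see that $\M(t,z)$ and $\M(t^N,z^N)$ are gauge equivalent over $\E$. As $t\to\xi$, the second matrix tends to $1$. By Lemma \ref{limit} the product
\begin{equation}\label{euler}
\M(\xi,\xi^{m(N-1)}z)\cdots\M(\xi,\xi^mz)\,\M(\xi,z)
\end{equation}
is unipotent. This statement is algebraic and holds for all $\xi$ of order $N$. So it holds over $\C$ for $\xi=\exp(2\pi i/N)$.

After a small change of $\rho$ we may assume that $\bA$ is holomorphic near $\{1\}\times\{|z|=\rho\}$. Then \eqref{euler} is an Euler approximation to the parallel transport of \eqref{ode} along the circle, traversed $m$ times. As $\nu\to\infty$ it converges to the $m$-th power of the monodromy.
\end{proof}

\subsection{}
The generating function of Ap\'ery's numbers $\sum_j\binom lj^2\binom{l+j}j$ satisfies
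\begin{equation}\label{apery}
\big(z(z^2+11z-1)f'\big)'+(z+3)f=0.
\end{equation}
This is the Picard--Fuchs equation of the universal elliptic curve over the modular curve $Y_1(5)$ \cite{Be}. In particular it has a Frobenius structure for almost all $p$.

\begin{cor}
No system of rank two equivalent to \eqref{apery} over $\overline\Q(z)$ has a rational $q$-deformation with a Frobenius structure.
\end{cor}

\begin{proof}
The cusps of $Y_1(5)$ are $0$, $(-11\pm5\sqrt5)/2$ and $\infty$. The unit circle has two of them on each side. So it is homotopic neither to a point nor into a cusp, and its class in the uniformizing group $\Gamma_1(5)$ is hyperbolic. No power of its monodromy is unipotent, and Theorem \ref{circle} applies.
\end{proof}

\section{Concluding remarks and future directions}

\subsection{}
We have not proved that every periodic $q$-pencil has $p$-adic Frobenius intertwiners in the sense of Definition \ref{frobdef}. We expect that this holds for almost all $p$ in the irreducible case. By Theorem \ref{main} it would follow that the existence of $p$-adic intertwiners at one prime implies their existence at almost all primes.

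\subsection{}
Our proof gives no bound for the period $m$. The integer $D$ depends only on $n$ and $d$ when $\bP$ has integer coefficients, but it is far from optimal. It would be interesting to know whether one can always take $D=em$.

\subsection{}
For a pencil of differential equations, the analog of (b)$\,\Rightarrow\,$(a) would be the converse of the main theorem of \cite{EV}. Our argument does not apply to it. We used in an essential way that the roots of unity, unlike the primes, are points of a complex curve over which the equation varies.

\appendix

\section{Three lemmas}

\subsection{Cyclic vectors and growth}
Let $K_0$ be a field of characteristic zero and let $q\in K_0^\times$ not be a root of unity. Then every bijective operator on $K_0(z)^n$ which is semilinear for $z\to qz$ has a cyclic vector \cite[\S1.3]{DV}. The next lemma is the usual Newton polygon computation for twisted polynomials, cf.\ \cite{Ke}.

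\begin{lem}\label{cyclic}
Let $K$ be a field with a non-archimedean absolute value and an isometric automorphism $\sigma$. Let $T$ be a $\sigma$-semilinear operator on $K^n$, let $y,Ty,\dots,T^{n-1}y$ be a basis, and write $T^ny=\sum_{i=1}^na_iT^{n-i}y$. The matrices of the operators $T^N$, $N\geq0$, are bounded if and only if $|a_i|\leq1$ for all $i$.
\end{lem}

\begin{proof}
Since $\sigma$ is an isometry, boundedness does not depend on the basis. If all $|a_i|\leq1$, then in the cyclic basis all the matrices have norm at most $1$.

Suppose that $\rho=\max|a_i|^{1/i}>1$. On the twisted polynomial ring $K[T;\sigma]$ put $|\sum c_iT^i|=\max|c_i|\rho^i$. Define the width of a nonzero element as the difference between the largest and the smallest index at which this maximum is attained. The norm is multiplicative and the width is additive. The element $F=T^n-\sum a_iT^{n-i}$ has positive width. Divide with remainder: $T^N=QF+R$ with $\deg R<n$. If $|R|<\rho^N$, then $QF=T^N-R$ has width zero, which is impossible. So $|R|\geq\rho^N$, and the vectors $T^Ny=Ry$ are unbounded.
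\end{proof}

\subsection{Invariant cones}

\begin{lem}\label{cone}
Let $A(z)$ be a continuous complex matrix function on a circle $|z|=\mathrm{const}$. Suppose that $A(z)$ has a simple eigenvalue $\lambda(z)$, with $|\lambda(z)|\geq2\kappa>0$, whose absolute value is strictly larger than that of the other eigenvalues. If $A'$ is uniformly close to $A$ and $\omega$ is close to $1$, $|\omega|=1$, then for every $z$ on the circle there is $C>0$ such that
\[
\|A'(\omega^{L-1}z)\cdots A'(\omega z)A'(z)\|\geq C\kappa^L,\qquad L\geq1.
\]
\end{lem}

\begin{proof}
Let $\pi(z)$ be the spectral projector of $\lambda(z)$ and put $R=\lambda^{-1}A(1-\pi)$. Choose $\theta<1$ larger than the spectral radius of $R(z)$ for all $z$. The seminorms
\[
|y|'_z=|\pi y|,\qquad|y|''_z=\sum_{l\geq0}\theta^{-l}|R^l(1-\pi)y|
\]
are continuous in $(z,y)$. They satisfy $|Ay|'_z=|\lambda||y|'_z$ and $|Ay|''_z\leq\theta|\lambda||y|''_z$. On the compact set where $|y|''_z\leq|y|'_z=1$, the strict inequalities
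\[
|A'(z)y|''_{\omega z}<|A'(z)y|'_{\omega z},\qquad|A'(z)y|'_{\omega z}>\kappa
\]
hold for $(A',\omega)=(A,1)$, and hence for all nearby pairs. It remains to iterate them, starting from an eigenvector for $\lambda(z)$.
\end{proof}

\subsection{Summation in a strip}
The operator below is a form of N\"orlund's principal sum. For $\vartheta\in[\pi/8,7\pi/8]$ put $\langle t\rangle=\re t-\cot\vartheta\,\im t$ and $\Pi=\{|\langle t\rangle|<1\}$. For a holomorphic function $\varphi$ on $\Pi$, with values in a finite-dimensional normed space, put $\|\varphi\|_\delta=\sup\|\varphi(t)\|\exp(-\delta|\im t|)$.

\begin{lem}\label{sum}
There are an absolute constant $C_0\geq1$ and a linear operator $\mathcal S$ such that, for $0<\delta\leq1$ and $\|\varphi\|_\delta<\infty$, we have $\|\mathcal S\varphi\|_\delta\leq C_0\delta^{-1}\|\varphi\|_\delta$ and
\[
(\mathcal S\varphi)(0)=0,\qquad(\mathcal S\varphi)(t+1)-(\mathcal S\varphi)(t)=\varphi(t)\quad\text{for }-1<\langle t\rangle<0.
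\]
\end{lem}

\begin{proof}
For $t\in\Pi$ choose $b\in(-1,0)$ with $b<\langle t\rangle<b+1$, and put
\[
(\mathcal S\varphi)(t)=\frac1{2i}\int_{\langle y\rangle=b}\varphi(y)\big(\cot\pi(y-t)-\cot\pi y\big)\,dy,
\]
where the line is oriented upwards. The integral does not depend on $b$ and vanishes at $t=0$. The lines used for $t$ and for $t+1$ pass on opposite sides of the pole $y=t$, and the residue there gives the difference equation.

If $|\langle t\rangle|\leq1/2$, one of the choices $b=-3/4$, $b=-1/4$ keeps the line at a distance from the poles which is bounded below by an absolute constant. The kernel is then $O(\exp(-2\pi\varrho))$, where $\varrho$ is the distance from $\im y$ to the segment between $0$ and $\im t$. Integrating against $\exp(\delta|\im y|)$ we get $O(\delta^{-1}\exp(\delta|\im t|))$. The difference equation extends this bound to the rest of $\Pi$.
\end{proof}

\begin{thebibliography}{GW}

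\bibitem[BL]{BL} S.~Bai, J.\,H.~Lee, {\it Quantum Adams operations in quasimap $K$-theory}, arXiv:2510.09335.

\bibitem[Be]{Be} F.~Beukers, {\it Irrationality of $\pi^2$, periods of an elliptic curve and $\Gamma_1(5)$}, in: Diophantine approximations and transcendental numbers (Luminy, 1982), Progr. Math. 31, Birkh\"auser, 1983, 47--66.

\bibitem[BF]{BF} V.~Buslaev, A.~Fedotov, {\it On the difference equations with periodic coefficients}, arXiv:math-ph/0206020.

\bibitem[DV]{DV} L.~Di Vizio, {\it Arithmetic theory of $q$-difference equations: the $q$-analogue of Grothendieck--Katz's conjecture on $p$-curvatures}, Invent. Math. 150 (2002), 517--578.

\bibitem[DH]{DH} L.~Di Vizio, C.~Hardouin, {\it On the Grothendieck conjecture on $p$-curvatures for $q$-difference equations}, arXiv:1205.1692.

\bibitem[EV]{EV} P.~Etingof, A.~Varchenko, {\it $p$-curvature of periodic pencils of flat connections}, arXiv:2401.05652.

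\bibitem[GW]{GW} S.~Garoufalidis, C.~Wheeler, {\it Explicit classes in Habiro cohomology}, arXiv:2505.19885.

\bibitem[Ke]{Ke} K.~Kedlaya, {\it $p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[KS]{KS} P.~Koroteev, A.~Smirnov, {\it On the quantum $K$-theory of quiver varieties at roots of unity}, arXiv:2412.19383.

\bibitem[Kr]{Kr} I.~Krichever, {\it Analytic theory of difference equations with rational and elliptic coefficients and the Riemann--Hilbert problem}, arXiv:math-ph/0407018.

\bibitem[Ok]{Ok} A.~Okounkov, {\it Lectures on $K$-theoretic computations in enumerative geometry}, arXiv:1512.07363.

\bibitem[Sch]{Sch} P.~Scholze, {\it Canonical $q$-deformations in arithmetic geometry}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 1163--1192.

\bibitem[Sh]{Sh} R.~Shirai, {\it $q$-deformation with $(\varphi,\Gamma)$ structure of the de Rham cohomology of the Legendre family of elliptic curves}, arXiv:2006.12310.

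\bibitem[Sm]{Sm} A.~Smirnov, {\it Frobenius intertwiners for $q$-difference equations}, arXiv:2406.00206.

\bibitem[TV]{TV} V.~Tarasov, A.~Varchenko, {\it Monodromy eigenvectors for difference equations with root-of-unity step}, arXiv:2609.17742.

\bibitem[Ti]{Ti} E.\,C.~Titchmarsh, {\it The theory of functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
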